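\documentclass[reqno,a4paper]{amsart}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,esint,slashed,enumitem}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\del}{\partial}
\newcommand{\delb}{\bar\partial_r}
\newcommand{\delu}{\underline{\partial}}
\newcommand{\eps}{\varepsilon}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\Sph}{\mathbb{S}^2}
\newcommand{\DD}{\mathbb{D}}
\newcommand{\MM}{\mathcal{M}}
\newcommand{\WW}{\mathcal{W}}
\newcommand{\XX}{\mathcal{X}}
\newcommand{\YY}{\mathcal{Y}}
\newcommand{\nablas}{\slashed{\nabla}}
\newcommand{\Deltas}{\slashed{\Delta}}
\newcommand{\En}[3]{\mathbf{E}^{(#1)}_{#2}[#3]}
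\newcommand{\ci}{c_{init}}
\newcommand{\ct}{c_{total}}

\begin{document}

\title[A short proof of generically sharp decay]{A short proof of generically sharp decay for quasilinear wave equations with null condition}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Dong, Ma, Ma and Yuan proved that small solutions of three-dimensional quasilinear wave equations with null condition, with data on a hyperboloid, behave like $c\,v^{-1}u^{-1}$, where $c\neq0$ for generic data. We give a short self-contained proof. The evolution is controlled by one unweighted energy inequality, integration along null rays, and Kirchhoff's formula. We also compute $c$ explicitly from the data, which turns genericity into a question about the initial hypersurface alone.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

The subject of this paper is the equation
\begin{equation}\label{eq:wave}
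\Box\psi=P(\psi,\psi),\qquad P(f,g):=P^{\alpha\beta\gamma}\,\del_\gamma f\,\del_\alpha\del_\beta g,
\end{equation}
in $\RR^{1+3}$, where $\Box=-\del_t^2+\Delta$. The coefficients are constants, taken symmetric in $\alpha,\beta$, and they obey the null condition
\begin{equation}\label{eq:null}
P^{\alpha\beta\gamma}\xi_\alpha\xi_\beta\xi_\gamma=0\qquad\text{whenever }\xi_0^2=\xi_1^2+\xi_2^2+\xi_3^2 .
\end{equation}
The data $(\psi,\del_t\psi)|_\Sigma=(\psi_0,\psi_1)$ are given on a spacelike hypersurface $\Sigma=\{t=h(r)\}$ with $1-h'\simeq\langle r\rangle^{-1-\eta}$ for some $\eta\in(0,1]$.

Write $u=t-r$, $v=t+r$, $V=\del_t+\del_r$, $\omega=x/r$ and $\Psi=r\psi$. Let $\Psi_{\ell=0}=\fint_{\Sph}\Psi\,d\omega$ be the spherical mean of $\Psi$, and put $\Psi_{\ell\ge1}=\Psi-\Psi_{\ell=0}$. From now on $\xi$ stands for the null covector $(1,-\omega)$. The energies $\mathbf E^{(k)}_p$ on $\Sigma$ are those of \cite{DMMY} and are recalled in Section \ref{sec:energies}. We prove the main theorem of \cite{DMMY} in the following form.

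\begin{theorem}\label{thm:main}
Let $k\ge20$ and $\delta\in(0,\frac12)$. There are $\eps_0,C>0$ such that the following holds for $0<\eps\le\eps_0$.
\begin{enumerate}[label=\textup{(\roman*)},leftmargin=*]
\item If
\begin{equation}\label{eq:H1}
\En{k}{2-\delta}{\Psi}<\eps^2,
\end{equation}
then \eqref{eq:wave} has a global solution in the future of $\Sigma$, and $|\psi|\le C\eps\, v^{-1}u^{-\frac12+\frac\delta2}$.

\item Let $\delta$ be small, namely $\delta\le\min\{\eta,\frac18\}$. Suppose in addition that
\begin{equation}\label{eq:H2}
\En{k-10}{3-\delta}{\Psi_{\ell=0}}+\En{k-10}{1+6\delta}{r^2V\Psi_{\ell\ge1}}<\eps^2
\end{equation}
and that, for some constants $\ci$ and $D$,
\begin{equation}\label{eq:H3}
|r^2V\Psi_{\ell=0}-\ci|\le Dr^{-\delta}\qquad\text{on }\Sigma .
\end{equation}
Then
\begin{equation}\label{eq:sharp}
|\psi-\ct\, v^{-1}u^{-1}|\le C(D+|\ci|+\eps)\,v^{-1}u^{-1-\delta},
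\end{equation}
where
\begin{equation}\label{eq:ctotal}
\ct=4\ci+2Q,\qquad Q:=\lim_{r\to\infty}\fint_{\Sph}\big(r^3P^{\alpha\beta\gamma}\xi_\alpha\xi_\beta\,\del_\gamma\psi\,\del_t\psi\big)\big|_\Sigma\,d\omega .
\end{equation}

\item Among the data allowed in \textup{(ii)}, those with $\ct\ne0$ form an open and dense subset for the distance \eqref{eq:dist}.
\end{enumerate}
\end{theorem}

\begin{remark}
Theorem \ref{thm:main} contains \cite[Theorem 1.1]{DMMY}, with the topology of \cite[Section 6]{DMMY}. The exponent in (i) is slightly better than the exponent $-\frac12+\frac{3\delta}2$ found there. That theorem also takes $\delta$ to be a small constant. Its proof requires $20\delta\ll\frac1{10}$ and absorbs an error $v^{-\eta(1-40\delta)}$ into $u^{-\delta}$, so its range of $\delta$ lies within ours. The first energy in \eqref{eq:H2} plays no role in our proof of (ii). It is kept so that (iii) concerns the same data.
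\end{remark}

\begin{remark}
In \cite{DMMY} the constant $\ct$ is expressed through $\ci$ and an integral of the nonlinearity over null infinity. Formula \eqref{eq:ctotal} evaluates that integral. Its factor $4$ can be checked on the free wave $v^{-1}u^{-1}$, for which $\ci=\frac14$. The formula shows that $\ct=0$ for all compactly supported data, a point left open in \cite[Section 1.4]{DMMY}.
\end{remark}

\subsection{Earlier work and sources of the method}

Small data global existence under the null condition is due to Christodoulou \cite{Chr} and Klainerman \cite{Kla}. Hyperboloidal Cauchy problems in weighted Sobolev spaces were studied by Chru\'sciel and Lengard \cite{CL}. For linear waves on spherically symmetric backgrounds, Angelopoulos, Aretakis and Gajic \cite{AAG} showed that a nonzero Newman--Penrose constant produces a $v^{-1}u^{-1}$ tail. Two works are closest to this one.
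\begin{itemize}[leftmargin=*]
\item The proof in \cite{DMMY} rests on the $r^p$ method of Dafermos and Rodnianski \cite{DR}. It combines Morawetz estimates with separate hierarchies of weighted estimates for $\Psi$, $\Psi_{\ell=0}$, $r^2V\Psi_{\ell\ge1}$ and their time derivatives. It then transports the leading term through several spacetime regions.
\item Luk and Oh \cite{LO} developed a far more general theory, which starts from assumed weak decay bounds and determines tails from higher radiation fields. They state that constant-coefficient null forms give one more power of decay than general ones. This anticipates the cancellation in Lemma \ref{lem:cancel}.
\end{itemize}
Tails under the weak null condition are treated in \cite{LOY,DMMY2}.

Our tools are classical. Pairing a lossy high-order energy estimate with pointwise estimates at low order goes back to \cite{Kla}; see also \cite[Chapter 6]{Hor}. Lemma \ref{lem:kirchhoff} is the Kirchhoff--d'Adh\'emar formula \cite{Pen}, whose connection with conserved quantities at null infinity was found by Newman and Penrose \cite{NP}. We estimate it by radial majorants, as John \cite{John} did. The Sobolev bound in Section \ref{sec:global} is a version of Strauss's radial lemma \cite{Str}, and Lemma \ref{lem:chain} is pole placement from linear control theory.

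\subsection{Outline of the proof}\

\emph{Part 1: Global existence.} Since $u$ is bounded on $\Sigma$, the initial energy controls all of Klainerman's vector fields there. We work on slices $t=\mathrm{const}$ and let the standard energy grow linearly in $t$. The null condition leaves enough room for Kirchhoff's formula to recover the full decay from this crude bound.

\emph{Part 2: The leading term.} Kirchhoff's formula writes $uv\,\psi$, up to small errors, as the mean of $4r^2V\Psi$ over a sphere in the cone of retarded time $u^\delta$. This holds at every point with $u$ large, so the solution need not be split into modes or regions. The mean is computed by integrating one transport equation back to $\Sigma$. The contribution of the nonlinearity turns out to be a total derivative.

\emph{Part 3: Genericity.} By \eqref{eq:ctotal}, no comparison of global solutions is needed. Openness is immediate, and density follows once $\ci$ can be shifted within the admissible data. Such a shift is taken for granted in \cite{DMMY}. It needs an argument, because the energies contain derivatives transversal to $\Sigma$ and so impose compatibility conditions at infinity. We construct it by a contraction on $\Sigma$.

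\subsection*{Organization of the paper}
Sections \ref{sec:notation} and \ref{sec:prelim} contain notation and tools. Parts (i), (ii) and (iii) of Theorem \ref{thm:main} are proved in Sections \ref{sec:global}, \ref{sec:sharp} and \ref{sec:generic}. Beyond textbook analysis, the only result we quote is the local theory stated in Section \ref{sec:local}.

\section{Notation and conventions}\label{sec:notation}

Implicit constants depend only on $k$, $\delta$, $h$ and $P$. Throughout,
\[
a:=\tfrac12(1-\delta)\in(\tfrac14,\tfrac12).
\]

\subsection{The spacetime region}
The hypersurface $\Sigma$ is smooth, $|h'|<1$, and $\kappa:=1-h'\simeq\langle r\rangle^{-1-\eta}$. Along $\Sigma$ the function $u$ decreases from $u_0:=h(0)$ to a limit $u_\infty$, with $u-u_\infty=O(r^{-\eta})$. The origin of time is chosen so that $u_\infty\ge1$. Put
\[
\MM=\{t\ge h(r)\},\qquad \MM_{t_1}=\MM\cap\{t\le t_1\},\qquad \WW=\MM\cap\{r\ge u\}.
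\]
Each $\MM_{t_1}$ is compact, $\{u\ge u_0\}\subset\MM$, and $1\le u\le v\simeq t$ on $\MM$. In the wave zone $\WW$ we have $r\simeq v$. From a point of $\WW$, the outgoing radial null ray followed to the future stays in $\WW$. The ingoing one followed to the past stays in $\WW$, with $r$ increasing, until it meets $\Sigma$.

\subsection{Operators}
Let $U=\del_t-\del_r$ and $\Omega_{ij}=x_i\del_j-x_j\del_i$, and put
\[
T=\del_t,\qquad X=rV,\qquad \DD=\{T,X,\Omega_{ij}\}.
\]
The fields $T$ and $X$ commute with each other and with the $\Omega_{ij}$. Let $\nablas_i=\omega^j\Omega_{ji}$ be the gradient on the unit sphere and $\Deltas=\sum_{i<j}\Omega_{ij}^2$ its Laplacian. With $\nablas_0=0$ and $\omega_0=0$,
\begin{equation}\label{eq:frame}
\del_\alpha=\xi_\alpha T+\delu_\alpha,\qquad \delu_\alpha=r^{-1}(\nablas_\alpha+\omega_\alpha X).
\end{equation}
The radial derivative tangent to $\Sigma$ is
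\begin{equation}\label{eq:tangent}
\delb=r^{-1}X-\kappa T .
\end{equation}
For any function $\phi$, with $\Phi=r\phi$,
\begin{equation}\label{eq:UV}
UV\Phi=r^{-2}\Deltas\Phi-r\Box\phi .
\end{equation}
The letter $Z$ denotes any of the fields $\del_\alpha$, $\Omega_{ij}$, $L_i=t\del_i+x_i\del_t$ and $S=t\del_t+r\del_r$. We abbreviate $|Z^{\le n}f|=\sum_{|I|\le n}|Z^If|$, and likewise for $\DD$.

\subsection{Energies}\label{sec:energies}
Set
\[
|\varphi|_k=\sum_{|I|+|\beta|\le k}\big|\DD^I\big(r\del^\beta(r^{-1}\varphi)\big)\big|,\qquad
\|\varphi\|_{k,p}^2=\int_\Sigma\langle r\rangle^p|\varphi|_k^2\,dr\,d\omega ,
\]
and, with $\iota=\max\{-2,p-\eta-3\}$,
\[
\En{k}{p}{\varphi}=\|X\varphi\|_{k,p-2}^2+\|U\varphi\|_{k,-1-\eta}^2+\|\nablas\varphi\|_{k,\iota}^2+\|\varphi\|_{k+1,\iota}^2 .
\]
For $r\ge1$, \eqref{eq:frame} gives $|\varphi|_k\simeq|\DD^{\le k}\varphi|$. Near $r=0$ we use only that $\En{k}{p}{\Psi}$ controls the $L^2(dx)$ norms of $\del^\beta\psi$ for $|\beta|\le k+1$.

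Initial data are pairs in $H^{k+1}_{loc}\times H^k_{loc}$ for which $\Sigma$ is noncharacteristic. The derivatives of $\psi$ on $\Sigma$ up to order $k+1$ are computed from the data by means of \eqref{eq:wave}.

\section{Analytic preliminaries}\label{sec:prelim}

\subsection{Null forms}

\begin{lemma}\label{lem:null}
In $\MM$ we have
\begin{align}
u|\del f|+v|\delu f|&\lesssim|Z^{\le1}f|,\label{eq:Zbound}\\
|P(f,g)|&\lesssim v^{-1}u^{-2}\,|Z^{\le1}f|\,|Z^{\le2}g|.\label{eq:nullbound}
\end{align}
If $\psi$ solves \eqref{eq:wave}, there are forms $P_{JK}$ satisfying \eqref{eq:null} such that
\begin{equation}\label{eq:commuted}
\Box Z^I\psi=P(\psi,Z^I\psi)+\sum_{|J|+|K|\le|I|,\ |K|<|I|}P_{JK}(Z^J\psi,Z^K\psi).
\end{equation}
\end{lemma}

\begin{proof}
The identities $uv\,T=tS-x^iL_i$ and $t\delu_i=L_i+u\omega_iT$ give \eqref{eq:Zbound}. By \eqref{eq:frame} and \eqref{eq:null},
\[
|P(f,g)|\lesssim|\delu f||\del^2g|+|\del f||\delu\del g|.
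\]
Since $[Z,\del_\alpha]$ is a constant combination of translations, \eqref{eq:nullbound} follows.

The flow of $Z$ consists of affine maps preserving null directions, so it carries null forms to null forms. Differentiating along the flow gives $ZP(f,g)=P(Zf,g)+P(f,Zg)+\tilde P(f,g)$ with $\tilde P$ null. As $[\Box,Z]$ is a constant multiple of $\Box$, induction yields \eqref{eq:commuted}.
\end{proof}

We also need the nonlinearity in terms of $\Psi$. Put $B(\Phi,\Psi)=r^3P(\Phi/r,\Psi/r)$. By \eqref{eq:UV} and $U=2T-V$, equation \eqref{eq:wave} is equivalent to each of
\begin{align}
U(r^2V\Psi)&=\Deltas\Psi-2X\Psi-B(\Psi,\Psi),\label{eq:transport}\\
2rTX\Psi&=(X^2-X+\Deltas)\Psi-B(\Psi,\Psi).\label{eq:TX}
\end{align}
Let $A_\alpha=\nablas_\alpha-\omega_\alpha$, and define
\begin{align*}
B_0[\Psi]&=P^{\alpha\beta\gamma}\Big\{\xi_\alpha\xi_\beta\,A_\gamma\Psi\,T^2\Psi+\xi_\gamma\,T\Psi\,\big(A_\alpha(\xi_\beta T\Psi)+\xi_\alpha A_\beta T\Psi\big)\Big\},\\
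q[\Psi]&=\fint_{\Sph}P^{\alpha\beta\gamma}\xi_\alpha\xi_\beta\,A_\gamma\Psi\,T\Psi\,d\omega .
\end{align*}

\begin{lemma}\label{lem:cancel}
The form $B(\Phi,\Psi)$ is a sum of products $\DD^I\Phi\,\DD^J\Psi$ with $|I|\le1$ and $|J|\le2$, whose coefficients are polynomials in $r^{-1}$ and $\omega$. For $r\ge1$,
\begin{equation}\label{eq:B0}
|B(\Psi,\Psi)-B_0[\Psi]|\lesssim|\DD^{\le2}\Psi|\,\big(|X\Psi|+|XT\Psi|+r^{-1}|\DD^{\le2}\Psi|\big).
\end{equation}
Moreover, for every $C^2$ function $F(u,\omega)$,
\begin{equation}\label{eq:cancel}
\fint_{\Sph}B_0[F]\,d\omega=\del_u\,q[F].
\end{equation}
\end{lemma}

\begin{proof}
With $\tilde A_\alpha=A_\alpha+\omega_\alpha X$, formula \eqref{eq:frame} gives
\begin{align*}
\del_\gamma(\Phi/r)&=r^{-1}\xi_\gamma T\Phi+r^{-2}\tilde A_\gamma\Phi,\\
\del_\alpha\del_\beta(\Psi/r)&=r^{-1}\xi_\alpha\xi_\beta T^2\Psi+r^{-2}\big(\tilde A_\alpha(\xi_\beta T\Psi)+\xi_\alpha\tilde A_\beta T\Psi\big)+r^{-3}(\tilde A_\alpha-\omega_\alpha)\tilde A_\beta\Psi .
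\end{align*}
Multiply these and contract with $P^{\alpha\beta\gamma}$. The term of order $r^{-2}$ vanishes by \eqref{eq:null}. This proves the first two claims.

For \eqref{eq:cancel}, put $G=\del_uF$ and $\Pi_{\alpha\beta}=\nablas_\alpha\xi_\beta$. The matrix $\Pi$ is symmetric, since $\Pi_{ij}=\omega_i\omega_j-\delta_{ij}$ and its other entries vanish. Integration by parts on $\Sph$ reads $\fint(\nablas_\alpha f-2\omega_\alpha f)=0$. Applied to $fG^2$, it gives
\[
\fint fG\,A_\alpha G=-\frac12\fint(\nablas_\alpha f)\,G^2 .
\]
Using the symmetry of $P$ in $\alpha,\beta$, we obtain
\begin{align*}
\fint B_0[F]-\del_uq[F]
&=\fint P^{\alpha\beta\gamma}\big\{2\xi_\alpha\xi_\gamma\,GA_\beta G+\xi_\gamma\Pi_{\alpha\beta}\,G^2-\xi_\alpha\xi_\beta\,GA_\gamma G\big\}\\
&=\fint P^{\alpha\beta\gamma}\big\{-\xi_\alpha\Pi_{\beta\gamma}-\xi_\gamma\Pi_{\beta\alpha}+\xi_\gamma\Pi_{\alpha\beta}+\xi_\alpha\Pi_{\gamma\beta}\big\}\,G^2=0.\qedhere
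\end{align*}
\end{proof}

\subsection{Kirchhoff's formula on an outgoing cone}

Fix a point $(t,x)$ with null coordinates $u,v$. For $\sigma<u$, its backward light cone meets the cone of retarded time $\sigma$ in the points
\[
Y_\sigma(\omega)=(\sigma+\rho_\sigma,\rho_\sigma\omega),\qquad
\rho_\sigma=\frac{(u-\sigma)(v-\sigma)}{2(t-\sigma-x\cdot\omega)},\qquad\omega\in\Sph .
\]
Their advanced times $\sigma+2\rho_\sigma$ range over $[u,v]$.

\begin{lemma}\label{lem:kirchhoff}
Let $0<s<u$, and let $\phi$ be $C^2$ in the region of retarded time at least $s$ and time at most $t$. With $\Phi=r\phi$, we have $\phi(t,x)=\mathrm I+\mathrm{II}$, where
\begin{align*}
\mathrm I&=\frac4{(u-s)(v-s)}\fint_{\Sph}(r^2V\Phi)(Y_s(\omega))\,d\omega,\\
\mathrm{II}&=-\int_s^u\frac2{(u-\sigma)(v-\sigma)}\fint_{\Sph}(r^3\Box\phi)(Y_\sigma(\omega))\,d\omega\,d\sigma .
\end{align*}
Let $0<b\le1$. If $|V\Phi|\le M v^{-1-b}$ on the cone $\{u=s\}$ and $r|\Box\phi|\le f(u)v^{-1-b}$ in the region, then
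\begin{equation}\label{eq:john}
|\mathrm I|\le\frac{M}{b\,vu^{b}},\qquad|\mathrm{II}|\le\frac1{2b\,vu^{b}}\int_s^u f(\sigma)\,d\sigma .
\end{equation}
\end{lemma}

\begin{proof}
Let $\chi(u)$ be smooth and vanish for $u\le s$. In the sense of distributions,
\[
\Box(\chi\phi)=\chi\Box\phi-2r^{-1}\chi'V\Phi .
\]
So $\chi\phi$ is the convolution of the right side with the retarded fundamental solution $-\frac1{2\pi}\delta_0(t^2-|x|^2)\mathbf 1_{t>0}$. Write the source point as $(t',x')=(\sigma+\rho,\rho\omega)$. The volume element is $\rho^2d\rho\,d\omega\,d\sigma$, and
\[
(t-t')^2-|x-x'|^2=(u-\sigma)(v-\sigma)-2\rho(t-\sigma-x\cdot\omega).
\]
Integration in $\rho$ therefore leaves the weight $\rho_\sigma^3/((u-\sigma)(v-\sigma))$ at $\rho=\rho_\sigma$. Letting $\chi$ tend to the indicator function of $\{u>s\}$ gives the formula.

For the bounds, we may assume $r>0$ by continuity. Use $w=\sigma+2\rho_\sigma$ in place of $x\cdot\omega$ as variable of integration. This gives
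\[
\frac1{(u-\sigma)(v-\sigma)}\fint\rho_\sigma^2\,(\sigma+2\rho_\sigma)^{-1-b}\,d\omega=\frac1{8r}\int_u^vw^{-1-b}\,dw\le\frac1{4b\,vu^b},
\]
because $1-(u/v)^b\le1-u/v=2r/v$. Both bounds follow.
\end{proof}

\subsection{Bounds on the initial hypersurface}

\begin{lemma}\label{lem:data}
Suppose $\En{k}{2-\delta}{\Psi}\le\eps^2$. On $\Sigma\cap\{r\ge1\}$, for $|I|\le k-3$,
\begin{equation}\label{eq:data}
|\DD^I\Psi|+|rZ^I\psi|\lesssim\eps,\qquad|X\DD^I\Psi|+|X(rZ^I\psi)|\lesssim\eps r^{-a}.
\end{equation}
The equation is not used, so this applies also to a difference of two solutions.
\end{lemma}

\begin{proof}
Since $2T=U+r^{-1}X$, the hypothesis gives
\begin{equation}\label{eq:dataL2}
\int_{\Sigma\cap\{r\ge1\}}\big(r^{-\delta}|\DD^{\le k}X\Psi|^2+\kappa|\DD^{\le k}T\Psi|^2+r^{-2}|\DD^{\le k+1}\Psi|^2\big)\,dr\,d\omega\lesssim\eps^2 .
\end{equation}
By \eqref{eq:tangent}, $|r\delb f|\lesssim|\DD^{\le1}f|$. Hence, on a shell $\rho\le r\le2\rho$ of $\Sigma$, the Sobolev inequalities in $r$ and on $\Sph$ give $\sup|f|^2\lesssim\rho^{-1}\int|\DD^{\le3}f|^2dr\,d\omega$. This proves $|X\DD^I\Psi|\lesssim\eps r^{-a}$, and also $|\DD^I\Psi|\lesssim\eps$ at $r=1$. The latter bound extends to all $r\ge1$ because
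\[
\int_1^\infty\sup_\omega|\delb\DD^I\Psi|\,dr\lesssim\eps\int_1^\infty r^{-1-a}\,dr+\Big(\int_1^\infty\kappa\,dr\Big)^{\frac12}\Big(\int_1^\infty\kappa\sup_\omega|T\DD^I\Psi|^2dr\Big)^{\frac12}\lesssim\eps .
\]

Next use \eqref{eq:frame} together with $S=uT+X$ and $L_i=-u\omega_iT+(1+u/r)(\nablas_i+\omega_iX)$. They show that $rZ^I\psi$ is a combination of the $\DD^J\Psi$ with $|J|\le|I|$, whose coefficients are polynomials in $u$, $r^{-1}$ and $\omega$. On $\Sigma$ these coefficients are bounded, and their $X$-derivatives are $O(r^{-1})$.
\end{proof}

\subsection{Local theory}\label{sec:local}
Equation \eqref{eq:wave} reads $g^{\alpha\beta}\del_\alpha\del_\beta\psi=0$ with $g^{\alpha\beta}=m^{\alpha\beta}-P^{\alpha\beta\gamma}\del_\gamma\psi$, where $m$ is the Minkowski metric. The conormal $n=d(t-h)$ of $\Sigma$ satisfies $n=\xi+O(\kappa)$ and $m^{\alpha\beta}n_\alpha n_\beta\simeq-\kappa$. Under \eqref{eq:H1}, we get from \eqref{eq:null}, \eqref{eq:Zbound} and \eqref{eq:data} that
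\[
|P^{\alpha\beta\gamma}n_\alpha n_\beta\del_\gamma\psi|\lesssim|\delu\psi|+\kappa|\del\psi|\lesssim\eps\kappa ,
\]
since $\eta\le1$. So $\Sigma$ is spacelike for $g$ when $\eps$ is small. The following facts then hold.
\begin{enumerate}[label=(L\arabic*)]
\item There is a unique solution near $\Sigma$, and it is of class $C^{k-1}$.
\item For fixed $t_0$ and small $\eps$, it extends to the compact set $\MM_{t_0}$, with $C^{12}$ norm $O(\eps)$ there.
\item A solution on $\MM\cap\{t<t_1\}$ with $\del\psi$ small and $\del^2\psi$ bounded extends past $t_1$.
\end{enumerate}
These are the standard existence, stability and continuation theorems \cite[Section 6.4]{Hor}, localized by finite speed of propagation. For (L1) and (L2) one takes $t-h(r)$ as time function. For (L3) one extends $\psi$ slightly across $\Sigma$ by (L1), cuts it off, and restarts from a slice $t=\mathrm{const}$ just before $t_1$.

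\section{Global existence and weak decay}\label{sec:global}

Part (i) of Theorem \ref{thm:main} is contained in the following statement.

\begin{proposition}\label{prop:global}
Assume \eqref{eq:H1} with $\eps$ small. Then $\psi$ exists on all of $\MM$, and for $|I|\le6$
\begin{align}
|Z^I\psi|&\lesssim\eps\,v^{-1}u^{-a}&&\text{in }\MM,\label{eq:decay}\\
|V(rZ^I\psi)|&\lesssim\eps\,u^{3/2}v^{-1-a}&&\text{in }\WW.\label{eq:Vdecay}
\end{align}
\end{proposition}

\begin{proof}
Fix $t_0\ge2u_0$ so large that, for $t\ge t_0$, the slice of $\MM$ at time $t$ is a ball $\{r\le R(t)\}$. Then $t/2\le R(t)\le t$. On $\MM_{t_0}$ all bounds below follow from (L2). Suppose that $\psi$ exists on $\MM_{t_1}$ for some $t_1\ge t_0$, and that
\begin{equation}\label{eq:boot}
|Z^{\le6}\psi|\le\eps^{1/2}v^{-1}\qquad\text{on }\MM_{t_1}.
\end{equation}
We prove \eqref{eq:decay} and \eqref{eq:Vdecay} on $\MM_{t_1}$, with constants independent of $t_1$. For small $\eps$ this improves \eqref{eq:boot}, and the proposition follows by continuity and (L3).

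\emph{Step 1. The energy.} Let $E(t)=\sum_{|I|\le10}\int_{r\le R(t)}|\del Z^I\psi|^2dx$, and let $\phi=Z^I\psi$ with $|I|\le10$. Each term of the sum in \eqref{eq:commuted} is bounded by products $|\del Z^J\psi||\del Z^{K}\psi|$ with $|J|,|K|\le10$ and $\min\{|J|,|K|\}\le5$. Hence \eqref{eq:boot} gives
\[
|g^{\alpha\beta}\del_\alpha\del_\beta\phi|\lesssim\eps^{1/2}t^{-1}\sum_{|J|\le10}|\del Z^J\psi|,\qquad|g-m|+|\del g|\lesssim\eps^{1/2}t^{-1}.
\]
Integrate the identity
\[
\del_\alpha(g^{\alpha\beta}\del_\beta\phi\,\del_t\phi)-\tfrac12\del_t(g^{\alpha\beta}\del_\alpha\phi\,\del_\beta\phi)=\del_t\phi\;g^{\alpha\beta}\del_\alpha\del_\beta\phi+O(|\del g||\del\phi|^2)
\]
over the part of $\MM$ between times $t_0$ and $t$. On $\Sigma$ we have $|\del\phi|\lesssim\eps/r$ by \eqref{eq:data}, so the boundary term on $\Sigma$ is $O(\eps^2t)$. Thus
\[
E(t)\lesssim\eps^2t+\eps^{1/2}\int_{t_0}^t\frac{E(t')}{t'}\,dt' .
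\]
Divide by $t$ and take the supremum over $[t_0,t_1]$. This gives $E(t)\lesssim\eps^2t$.

\emph{Step 2. A crude pointwise bound.} Let $\phi=Z^I\psi$ with $|I|\le8$. Integrate $\del_r\phi$ inward from $\Sigma$ at fixed $t$. The Sobolev inequality on $\Sph$ and the Cauchy--Schwarz inequality give
\[
|\phi(t,r\omega)|\lesssim\frac\eps t+\Big(\frac1r-\frac1{R(t)}\Big)^{1/2}E(t)^{1/2}.
\]
Since $r^2(r^{-1}-R(t)^{-1})\le R(t)-r\le u$, we obtain
\begin{equation}\label{eq:crude}
r|Z^{\le8}\psi|\lesssim\eps\,(uv)^{1/2}.
\end{equation}

\emph{Step 3. The wave zone.} From now on $\phi=Z^I\psi$ with $|I|\le6$, and $\Phi=r\phi$. Apply \eqref{eq:nullbound} to each term in \eqref{eq:commuted}. One factor has order at most $4$ and is bounded by \eqref{eq:boot}. The other has order at most $8$ and is bounded by \eqref{eq:crude}. Therefore
\begin{equation}\label{eq:source}
r|\Box\phi|\lesssim\eps^{3/2}u^{-3/2}v^{-3/2}.
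\end{equation}
By \eqref{eq:UV}, \eqref{eq:crude} and \eqref{eq:source}, we have $|UV\Phi|\lesssim\eps u^{1/2}v^{-3/2}$ in $\WW$. Integrate this along the ingoing ray from $\Sigma$, where $|V\Phi|\lesssim\eps v^{-1-a}$ by \eqref{eq:data}. Since $a<\frac12$, the result is \eqref{eq:Vdecay}.

\emph{Step 4. Recovering the decay.} Suppose first that $u\le u_0$ and $t\ge t_0$. Follow the outgoing ray backward until it meets $\Sigma$ or $\{t=t_0\}$, where $|\Phi|\lesssim\eps$. This segment lies in $\WW$, so \eqref{eq:Vdecay} gives $|\Phi|\lesssim\eps$ along it. This is \eqref{eq:decay} in the present case.

Now let $u>u_0$. On the cone $\{u=u_0\}$ we have $|V\Phi|\lesssim\eps v^{-1-a}$, by \eqref{eq:Vdecay} for $r\ge u_0$ and by (L2) for $r\le u_0$. In view of \eqref{eq:source}, Lemma \ref{lem:kirchhoff} applies with $s=u_0$, $b=a$ and $f(u)=C\eps^{3/2}u^{-3/2}$. It gives \eqref{eq:decay}.
\end{proof}

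\section{The leading-order term}\label{sec:sharp}

In this section the hypotheses of Theorem \ref{thm:main}(ii) are in force.

\subsection{The limit along the initial hypersurface}

\begin{lemma}\label{lem:N}
There is a function $N$ on $\Sph$ with mean $\ci$ such that
\[
|r^2V\Psi-N(\omega)|\lesssim(D+\eps)r^{-\delta}\qquad\text{on }\Sigma\cap\{r\ge1\}.
\]
\end{lemma}

\begin{proof}
Let $\varphi=r^2V\Psi_{\ell\ge1}$. By \eqref{eq:TX}, Lemma \ref{lem:cancel} and \eqref{eq:data}, we have $T\varphi=(rTX\Psi)_{\ell\ge1}=O(\eps)$ on $\Sigma$. By \eqref{eq:H2}, $\|X\varphi\|_{2,6\delta-1}\le\eps$. So \eqref{eq:tangent}, the Sobolev inequality on $\Sph$ and the Cauchy--Schwarz inequality give
\[
\int_\rho^\infty\sup_\omega|\delb\varphi|\,dr\lesssim\eps\rho^{-3\delta}+\eps\rho^{-\eta}\lesssim\eps\rho^{-\delta}.
\]
Thus $\varphi$ converges at this rate to a function of mean zero. Now add \eqref{eq:H3}.
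\end{proof}

\subsection{Transport along null infinity}

\begin{lemma}\label{lem:flux}
The limit $Q$ in \eqref{eq:ctotal} exists, equals $\lim_{r\to\infty}q[\Psi]|_\Sigma$, and is $O(\eps^2)$. Moreover, there is a function $N_*(u,\omega)$ such that
\begin{align}
|r^2V\Psi-N_*(u,\omega)|&\lesssim(D+\eps)r^{-\delta}+\eps u^{5/2}r^{-a}\qquad\text{in }\WW,\label{eq:Nstar}\\
4\fint N_*(u,\omega)\,d\omega&=\ct+O(\eps^2u^{-1}).\label{eq:meanN}
\end{align}
\end{lemma}

\begin{proof}
Since $X=S-uT$, the bounds \eqref{eq:Zbound} and \eqref{eq:decay} give $|\DD^{\le2}\Psi|\lesssim\eps$ and $|T\Psi|\lesssim\eps/u$ in $\WW$. Let $\Gamma^I$ be a product of at most two of the fields $T,\Omega_{ij}$. These commute with multiplication by $r$. By \eqref{eq:Vdecay}, $\Psi$ therefore converges along outgoing rays to a $C^2$ function $F(u,\omega)$, defined for $u>u_\infty$, and
\begin{equation}\label{eq:F}
|\Gamma^I(\Psi-F)|+|X\Gamma^I\Psi|\lesssim\eps u^{3/2}r^{-a}\qquad\text{in }\WW .
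\end{equation}
Put $H=\Deltas F-B_0[F]$, so that $|H|\lesssim\eps$. By \eqref{eq:B0} and \eqref{eq:F}, equation \eqref{eq:transport} becomes
\[
U(r^2V\Psi)=H(u,\omega)+O(\eps u^{3/2}r^{-a})\qquad\text{in }\WW .
\]
Integrate along the ingoing ray from $\Sigma$ to a point of $\WW$ with coordinates $(u,r,\omega)$. On this ray $U=2\del_u$. The ray starts at a radius at least $r$, hence at retarded time $u_\infty+O(r^{-\eta})$. Since $\delta\le\eta$, Lemma \ref{lem:N} yields \eqref{eq:Nstar} with
\[
N_*(u,\omega)=N(\omega)+\frac12\int_{u_\infty}^uH(\sigma,\omega)\,d\sigma .
\]

Write $q(u)=q[F]$. Then $|q(u)|\lesssim\eps^2/u$, and $\fint H=-q'$ by \eqref{eq:cancel}. In particular $q'$ is bounded, so $q$ has a limit $q(u_\infty)$, and
\[
4\fint N_*\,d\omega=4\ci+2q(u_\infty)-2q(u).
\]
It remains to identify $q(u_\infty)$ with $Q$. By \eqref{eq:null} and \eqref{eq:frame}, the integrand in \eqref{eq:ctotal} equals $P^{\alpha\beta\gamma}\xi_\alpha\xi_\beta(A_\gamma\Psi+\omega_\gamma X\Psi)T\Psi$. On $\Sigma$, by \eqref{eq:F}, its mean differs by $O(r^{-a})$ from both $q[\Psi]$ and $q(u)$. Let $r\to\infty$.
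\end{proof}

\subsection{Proof of Theorem \ref{thm:main}(ii)}
We have $|\ct|\lesssim|\ci|+\eps$. For bounded $u$, \eqref{eq:sharp} thus follows from \eqref{eq:decay}. Fix a point with $u$ so large that $s:=u^\delta$ lies in $[u_0,u/3]$, and write $\psi=\mathrm I+\mathrm{II}$ as in Lemma \ref{lem:kirchhoff}.

By \eqref{eq:nullbound} and \eqref{eq:decay}, $r|\Box\psi|\lesssim\eps^2u^{-2}v^{-2}$. So \eqref{eq:john} with $b=1$ gives
\[
|\mathrm{II}|\lesssim\eps^2v^{-1}u^{-1}s^{-1}=\eps^2v^{-1}u^{-1-\delta}.
\]
The points $Y_s(\omega)$ have radius $\rho_s\ge(u-s)/2\ge u/3\ge s$, so they lie in $\WW$. Lemma \ref{lem:flux} gives
\[
(u-s)(v-s)\,\mathrm I=\ct+O\big((D+\eps)u^{-\delta}+\eps s^{5/2}u^{-a}+\eps^2s^{-1}\big).
\]
Here $s^{5/2}u^{-a}=u^{3\delta-1/2}\le u^{-\delta}$, because $\delta\le\frac18$. Finally, $(u-s)(v-s)=uv\,(1+O(u^{\delta-1}))$. This proves \eqref{eq:sharp}.\qed

\section{Genericity of the decay rate}\label{sec:generic}

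\subsection{Proof of Theorem \ref{thm:main}(iii)}

\begin{definition}
Data are \emph{admissible} if they satisfy \eqref{eq:H1}, \eqref{eq:H2} and \eqref{eq:H3} for some $\ci$ and $D$. For two admissible data, with $\Theta=\Psi'-\Psi$, the distance is
\begin{equation}\label{eq:dist}
\mathrm d(\psi,\psi')=\Big(\En{k}{2-\delta}{\Theta}+\En{k-10}{3-\delta}{\Theta_{\ell=0}}+\En{k-10}{1+6\delta}{r^2V\Theta_{\ell\ge1}}\Big)^{1/2}+|\ci[\psi']-\ci[\psi]| .
\end{equation}
\end{definition}

One may instead require the sum of the three energies of $\Psi$ to be less than $\eps^2$, as in \cite[Section 6]{DMMY}. The proof below is unchanged.

\begin{proposition}\label{prop:shift}
Let $\psi$ have admissible data. For all small $\lambda\in\RR$ there are admissible data $\psi^\lambda$ with
\[
\ci[\psi^\lambda]=\ci[\psi]+\lambda,\qquad Q[\psi^\lambda]=Q[\psi],\qquad\lim_{\lambda\to0}\mathrm d(\psi,\psi^\lambda)=0 .
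\]
\end{proposition}

Part (iii) follows at once. The quantity $Q=\lim q[\Psi]|_\Sigma$ is quadratic in the first $\DD$-derivatives of $\Psi$. Lemma \ref{lem:data}, applied to $\Psi$, $\Psi'$ and $\Psi'-\Psi$, therefore gives
\[
|\ct[\psi]-\ct[\psi']|\lesssim\mathrm d(\psi,\psi').
\]
So $\{\ct\ne0\}$ is open. If $\ct[\psi]=0$, then $\ct[\psi^\lambda]=4\lambda$. So this set is also dense.

\subsection{Shifting the constant $\ci$}

We add $-\lambda/r$ to $\Psi$ for large $r$, and correct the result so that \eqref{eq:TX} still holds on $\Sigma$ to the required order. The correction comes from the following lemma on ordinary differential equations. Let $\Lambda=(1-\Deltas)^{1/2}$.

\begin{lemma}\label{lem:chain}
Let $w$ be a positive nonincreasing function on an interval $J$, and let $\|\cdot\|_w$ be the norm of $L^2(J\times\Sph,w\,dy\,d\omega)$. There is a linear map $(g_0,\dots,g_n)\mapsto(G_0,\dots,G_{n+1})$ such that $\del_yG_i=G_{i+1}+g_i$ for $0\le i\le n$, and
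\[
\sum_{i=0}^{n+1}\|\Lambda^{n+1-i}G_i\|_w\le C(n)\sum_{i=0}^n\|\Lambda^{n-i}g_i\|_w .
\]
\end{lemma}

\begin{proof}
Impose $G_{n+1}=-\sum_{i\le n}\binom{n+1}i\Lambda^{n+1-i}G_i$. For $\mathbf G=(\Lambda^{n+1-i}G_i)_{i\le n}$ and $\mathbf g=(\Lambda^{n-i}g_i)_{i\le n}$, the system becomes $\del_y\mathbf G=\Lambda(M\mathbf G+\mathbf g)$. Here $M$ is the companion matrix of $(z+1)^{n+1}$. Take
\[
\mathbf G(y)=\int_{y'\in J,\ y'<y}\Lambda\,e^{(y-y')\Lambda M}\mathbf g(y')\,dy' .
\]
On each eigenspace of $\Lambda$ the kernel has the same finite $L^1$ norm $\int_0^\infty|e^{sM}|\,ds$. Since $w(y)\le w(y')$, Young's inequality gives the bound.
\end{proof}

Let $\mu\in(0,1)$ and $R_0=\mu^{-1/\eta}$. We work on $\Sigma\cap\{r>R_0\}$, and $\|\cdot\|$ denotes the norm of $L^2(dr\,d\omega)$ there. An \emph{$m$-jet} $W$ is a Taylor polynomial of degree $m$ in $t-h(r)$ whose $i$-th coefficient lies in $H^{m-i}_{loc}$. By \eqref{eq:tangent}, its components $W_{i,j}=T^iX^jW|_\Sigma$, $i+j\le m$, satisfy
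\begin{equation}\label{eq:compat}
r\delb W_{i,j}=W_{i,j+1}-r\kappa W_{i+1,j}\qquad(i+j<m).
\end{equation}
Conversely, every family with $\Lambda^{m-i-j}W_{i,j}\in L^2_{loc}$ that satisfies \eqref{eq:compat} comes from an $m$-jet. Indeed, iterating \eqref{eq:compat} shows that $W_{i,0}\in H^{m-i}_{loc}$, and the $W_{i,0}$ determine the other components through \eqref{eq:compat}.

Let $\XX$ and $\YY$ be the Banach spaces of $(k+1)$-jets and $(k-1)$-jets with the norms
\[
\|W\|_\XX=\sum_{i+j\le k+1}\mu^i\|w_j\Lambda^{k+1-i-j}W_{i,j}\|,\qquad
\|f\|_\YY=\sum_{i+j\le k-1}\mu^i\|\Lambda^{k-1-i-j}f_{i,j}\| ,
\]
where $w_0=r^{1-\eta}$ and $w_j=r$ for $j\ge1$. As $w_j\ge1$,
\begin{equation}\label{eq:three}
\|(X^2-X+\Deltas)W\|_\YY\le3\|W\|_\XX .
\end{equation}

\begin{lemma}\label{lem:inverse}
If $\mu$ is small, depending only on $k$ and $h$, then $2rTX$ has a linear right inverse $\mathcal R:\YY\to\XX$ of norm at most $\frac18$.
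\end{lemma}

\begin{proof}
We construct $W=\mathcal Rf$ in three steps, with constants independent of $\mu$.

For $i,j\ge1$, the equation prescribes $W_{i,j}=(f/2r)_{i-1,j-1}$. These components satisfy \eqref{eq:compat}, and they contribute $O(\mu\|f\|_\YY)$ to $\|W\|_\XX$.

For $j=0$ and $1\le i\le k$, put $y=\mu^{-1}\int_r^\infty\kappa$. Then \eqref{eq:compat} reads
\[
\del_y(\mu^iW_{i,0})=\mu^{i+1}W_{i+1,0}-\mu^{i+1}(r\kappa)^{-1}W_{i,1}.
\]
We have $w_0^2\,|dr|\simeq\mu r^{3-\eta}|dy|$, and $r$ decreases as $y$ increases. Also $w_0(r\kappa)^{-1}\simeq r$. So Lemma \ref{lem:chain} provides $W_{1,0},\dots,W_{k+1,0}$, and they contribute $O(\mu^2\|f\|_\YY)$.

For $i=0$ and $0\le j\le k$, put $y=-\log r$. Then \eqref{eq:compat} reads
\[
\del_y\big((-1)^jW_{0,j}\big)=(-1)^{j+1}W_{0,j+1}+(-1)^jr\kappa W_{1,j}.
\]
Lemma \ref{lem:chain}, with $r^2|dr|=r^3|dy|$, provides $W_{0,0},\dots,W_{0,k+1}$ with
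\[
\sum_{j\le k+1}\|r\Lambda^{k+1-j}W_{0,j}\|\lesssim\sum_{j\le k}\|r^{1-\eta}\Lambda^{k-j}W_{1,j}\|\lesssim(\mu+R_0^{-\eta})\|f\|_\YY .
\]
In the last inequality, the term $j=0$ is bounded by the second step and the others by the first. Altogether $\|W\|_\XX\lesssim\mu\|f\|_\YY$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:shift}]
Fix $\mu$ as in Lemma \ref{lem:inverse}. Constants may now depend on it.

\emph{Step 1. Product estimates.} Let $W\in\XX$ and $|I|\le k-2$. The function
\[
r^2\delb\DD^IW=rX\DD^IW-r^2\kappa\,T\DD^IW
\]
lies in $L^2(dr;H^2(\Sph))$, and so does $\DD^IW$. Integration from infinity gives
\begin{equation}\label{eq:Wsup}
|\DD^IW|\lesssim r^{-3/2}\|W\|_\XX .
\end{equation}
Put $\Theta=W-\lambda/r$. By \eqref{eq:Wsup}, \eqref{eq:dataL2} and \eqref{eq:data},
\begin{align*}
\|\DD^{\le k+1}\Theta\|+\sup r|\DD^{\le k-3}\Theta|&\lesssim\|W\|_\XX+|\lambda|,\\
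\|r^{-1}\DD^{\le k+1}\Psi\|+\sup|\DD^{\le k-3}\Psi|&\lesssim\eps .
\end{align*}
By Lemma \ref{lem:cancel}, applying at most $k-1$ fields from $\DD$ to $B$ produces products of two factors. Both have order at most $k+1$, and one has order at most $k-3$. Estimating that factor in $L^\infty$, we get
\[
\|B(\Psi,\Theta)\|_\YY+\|B(\Theta,\Psi)\|_\YY\lesssim\eps(\|W\|_\XX+|\lambda|).
\]
In the same way, $B$ is bounded into $\YY$ on pairs of jets of the form $\Theta$.

\emph{Step 2. The fixed point.} Since $TX(1/r)=0$, the jet $\Psi+\Theta$ satisfies \eqref{eq:TX} to order $k-1$ on $\Sigma$ exactly when
\[
2rTXW=\mathcal N(W):=(X^2-X+\Deltas)\Theta-B(\Psi,\Theta)-B(\Theta,\Psi)-B(\Theta,\Theta).
\]
By Step 1, $\|\mathcal N(0)\|_\YY\lesssim|\lambda|$. By Step 1 and \eqref{eq:three}, $\mathcal N$ has Lipschitz constant at most $3+C(\eps+|\lambda|+\theta)$ on the ball of radius $\theta$ in $\XX$. This constant is at most $4$ when $\eps_0$, $\lambda$ and $\theta$ are small. Hence $\mathcal R\mathcal N$ is a contraction of a ball of radius $O(|\lambda|)$, and it has a fixed point $W$ with $\|W\|_\XX\lesssim|\lambda|$.

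\emph{Step 3. The new data.} Let $\zeta(r)$ be smooth, equal to $0$ for $r\le R_0+1$ and to $1$ for $r\ge R_0+2$. Define
\[
(\psi_0^\lambda,\psi_1^\lambda)=(\psi_0,\psi_1)+\zeta r^{-1}(\Theta,T\Theta)|_\Sigma .
\]
For small $\lambda$, the computation in Section \ref{sec:local} shows that $\Sigma$ is still spacelike. So these data determine a unique $(k+1)$-jet $\Psi^\lambda$. It equals $\Psi$ for $r<R_0+1$, and it equals $\Psi+\Theta$ for $r>R_0+2$ by Step 2.

On a compact shell, the jet is obtained by solving \eqref{eq:wave} for the second transversal derivative and differentiating. By the Sobolev product rule it depends continuously on the data in $H^{k+1}\times H^k$. Thus the shell $R_0+1\le r\le R_0+2$ contributes $o(1)$ to \eqref{eq:dist} as $\lambda\to0$.

For $r>R_0+2$, the three energies of $\Theta$ in \eqref{eq:dist} are $O(\lambda^2)$, for the following reasons.
\begin{itemize}[leftmargin=*]
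\item In the first, all weights are negative powers of $r$, and $\|\DD^{\le k+1}\Theta\|\lesssim|\lambda|$.
\item In the second, the only positive power is the weight $r^{1-\delta}$ on $X\Theta=XW+\lambda/r$. It is harmless because $\|r\DD^{\le k}XW\|\lesssim|\lambda|$ and $r^{-1-\delta}$ is integrable.
\item In the third, all weights are negative powers since $6\delta<1$. Also $r^2V\Theta_{\ell\ge1}=rXW_{\ell\ge1}$, which is controlled by the same bound on $W$.
\end{itemize}
So the strict inequalities \eqref{eq:H1} and \eqref{eq:H2} persist for small $\lambda$.

Finally, \eqref{eq:Wsup} gives $r^2V\Theta=\lambda+O(|\lambda|r^{-1/2})$ and $|\DD^{\le1}\Theta|\to0$ as $r\to\infty$. The first fact shows that \eqref{eq:H3} holds with $\ci+\lambda$ and a larger $D$. The second shows that $Q$ is unchanged. This proves the proposition and completes the proof of Theorem \ref{thm:main}.
\end{proof}

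\begin{remark}
Part (iii) also holds within the class of smooth data. By the continuity used in Step 3, the new data can be mollified, with a partition of unity, so finely that their jet changes by at most $|\lambda|e^{-n}$ on each shell $n\le r\le n+1$. This affects neither $\ci$ nor $Q$, and it changes the distance by $O(|\lambda|)$.
\end{remark}

\end{document}
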